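\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{fullpage}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\gal}[1]{\Gamma_{#1}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\br}{\bar{\rho}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rec}{rec}
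\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\title{Wild ramification, oddness, and geometric lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Odd irreducible representations $\br\colon \Gal(\overline F/F)\to G(k)$ are known to have geometric lifts under mild hypotheses. We study the converse. For every split reductive $G$, we give an explicit condition on the wild ramification of $\br$ at $p$ under which \emph{all} lifts of $\br$ to $G(W(k))$ have regular Sen operator. When $-1$ is in the Weyl group, such a $\br$ must then be odd if it has a motivic lift to $G(W(k))$, of whatever weight and level. Granting the Fontaine--Mazur and Tate conjectures, it has a geometric lift if and only if it is odd. We also construct, unconditionally, odd surjections onto $\mr{PGL}_2(k)$ with no geometric lift to $\mr{PGL}_2(W(k))$.
\end{abstract}

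\maketitle

\section{Introduction}
Let $k$ be a finite field of characteristic $p$, let $W=W(k)$, and let $G$ be a split connected reductive group over $\Z_p$ that is not a torus. We write $\gal{F}$ for the absolute Galois group of a field $F$. Fakhruddin, Khare and Patrikis open \cite{fkp18} with the following problem.

\begin{question}\label{question}
Given a number field $F$ and a continuous homomorphism $\br\colon\gal{F}\to G(k)$, can $\br$ be lifted to a homomorphism $\rho\colon \gal{F}\to G(W)$ that is geometric, i.e.\ finitely ramified and de Rham above $p$?
\end{question}

The general positive results, beginning with Ramakrishna's for $\mr{GL}_2$ (\cite{ram}), impose a parity condition that goes back to Gross (\cite{gross}). Let $\fg$ be the Lie algebra of the adjoint group of $G$, and let $\Phi^+$ be a set of positive roots.

\begin{defn}\label{odd}
The representation $\br$ is \emph{odd} if $F$ is totally real and $\dim \fg_k^{\Ad\br(c)=1}=|\Phi^+|$ for every complex conjugation $c\in\gal{F}$.
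\end{defn}

For large $p$, an odd irreducible $\br$ with suitable local lifts has a geometric lift. This was shown under a multiplicity-free hypothesis in \cite{fkp18}, and without that hypothesis in \cite{fkp21}. More recently Luo (\cite{luo}) has shown that every $\mr{GL}_n$-valued $\br$ has a finitely ramified lift over some extension of $W$, with no condition at $p$, and Scavia (\cite{scavia}) has found non-semisimple $\br$ that do not lift modulo $p^2$.

Is oddness really needed for a geometric lift? The one case we know to have been treated is $\mr{GL}_2$, where Calegari (\cite{calegari}) proved that certain even $\br$ have none. His proof has a global step and a local step. Globally, he shows that a geometric lift with distinct Hodge--Tate weights would be odd. Locally, a lift with equal weights has, up to twist, finite image on inertia (\cite{sen73}), and a suitable non-split $\br|_{\gal{\Q_p}}$ excludes this.

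In higher rank the Fontaine--Mazur conjecture predicts the global step, but it does not help with the local one. A repeated weight no longer makes the image small. Moreover, representations that have large image and are far from odd really do occur in geometry, for instance in the primitive cohomology of quartic surfaces over $\Q$. A converse to the lifting theorems therefore needs a property of $\br$ that excludes all irregular Hodge--Tate weights and all inertial types simultaneously. This paper provides one, for every $G$.

We describe it first for $\Q_p$. Fix a Borel subgroup $B=NT$ with simple roots $\Delta$. A homomorphism $\br\colon \gal{\Q_p}\to B(k)$ determines, for each $\alpha\in\Delta$, a character $\chi_\alpha$ and a class $\bar b_\alpha\in H^1(\gal{\Q_p},k(\chi_\alpha))$. For $\mr{GL}_n$ these are the ratios of adjacent diagonal characters and the extension classes between them. Let $\bar\kappa$ be the mod $p$ cyclotomic character, and let $0\le m\le p-3$ be an integer. We call $\br$, and its conjugates, \emph{$m$-steep} if for every $\alpha\in\Delta$
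\begin{itemize}
\item the restriction of $\chi_\alpha$ to inertia is $\bar\kappa^{-n_\alpha}$ with $0\le n_\alpha\le m$; and
\item the restriction of the class $\bar b_\alpha$ to inertia is non-zero.
\end{itemize}
Definition \ref{steep} extends this notion to unramified extensions of $\Q_p$. Let $h$ be the largest Coxeter number of a simple factor of $G$.

\begin{thm}[See Theorem \ref{local}]\label{localintro}
Let $K/\Q_p$ be finite and unramified, and let $\br\colon\gal{K}\to G(k)$ be $m$-steep. Let $\mc O$ be the ring of integers of a finite extension of $W[1/p]$, with ramification index $e$. If $p>eh(2m+7)$, then all the Sen operators of every lift $\rho\colon\gal{K}\to G(\mc O)$ are regular. In particular, if such a lift is de Rham, then its Hodge--Tate cocharacters are regular.
\end{thm}

Here is the main global consequence; Theorems \ref{necessary} and \ref{mainthm} are more general. The word ``motivic'' refers to Andr\'e's motives and is made precise in Definition \ref{motivic}.

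\begin{thm}\label{mainthmintro}
Assume that $G$ is semisimple, that its Weyl group contains $-1$, and that $p\gg_G0$. Let $F$ be a totally real field in which $p$ is unramified, and let $\br\colon\gal{F}\to G(k)$ satisfy the following:
\begin{itemize}
\item $\br|_{\gal{F(\zeta_p)}}$ is absolutely irreducible.
\item For all $v\mid p$, $\br|_{\gal{F_v}}$ is $m$-steep, where $p>h(2m+7)$.
\end{itemize}
If $\br$ is odd, then it has a geometric lift to $G(W)$. If $\br$ is not odd, then it has no motivic lift to $G(W(k'))$ for any finite extension $k'/k$. Hence, if the Fontaine--Mazur and Tate conjectures hold, the answer to Question \ref{question} for $\br$ is affirmative exactly when $\br$ is odd.
\end{thm}

\begin{rmk}\leavevmode
\begin{itemize}
\item The new assertion is the second one. The first is an application of \cite{fkp21} and \cite{bct}.
\item The second assertion needs steepness at only one place above $p$, and it has a version for every $G$. For $\mr{GL}_n$ that version gives $|\tr\rho(c)|\le1$, which is the parity condition of Ash and Sinnott (\cite{ash}).
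\item For $\mr{GL}_n$ over $\Q_p$, the general point of each component of the Emerton--Gee stack is a maximally non-split extension of characters (\cite{eg}). Our local hypothesis thus holds generically on a proportion of the components that tends to $(2n)^{1-n}$ as $p\to\infty$.
\item We fall short of an unconditional converse for geometric lifts. What is missing is the global step, namely that a geometric representation with regular weights is odd. For $\mr{SO}_{2n+1}$, potential automorphy supplies this for lifts that are potentially diagonalizable or that lie in a pure orthogonal compatible system (Theorem \ref{mainthm}). See \cite{bll} for the present state of potential diagonalizability.
\item Question \ref{question} is the case $e=1$. Unlike Calegari, we do not treat arbitrarily ramified coefficients; see \S\ref{open}.
\end{itemize}
\end{rmk}

The same method shows that oddness and large image do not by themselves give an affirmative answer. This result is unconditional.

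\begin{thm}[See Theorem \ref{pgl2} and Example \ref{oddeg}]\label{oddintro}
For every $p\ge7$ and every $k$, there are a totally real field $F$ and an odd surjection $\br\colon\gal{F}\to\mr{PGL}_2(k)$ that has no geometric lift to $\mr{PGL}_2(W)$.
\end{thm}

We now sketch the proof of Theorem \ref{localintro}. Integral $p$-adic Hodge theory relates a \emph{crystalline} representation of given weights to its reduction; see \cite{gaoliu} and \cite{bgk} for recent results. We make no use of this theory, and we assume nothing about the lift $\rho$. Instead we compare $\rho$ with the Teichm\"uller lift of the semisimplification of $\br$, in the spirit of the Tate--Sen method (\cite{tate}, \cite{sen80}, \cite{bc}). These two representations are not congruent. They do become close, however, once the root spaces of $\fg$ are reweighted as in a Moy--Prasad filtration (\cite{mp}). Estimates of Ax and Tate, recalled in \S\ref{prelim}, then show that the centralizer of the Sen operator approximately commutes with a nilpotent element built from the classes $\bar b_\alpha$. The coefficients of this element are computed by local class field theory in \S\ref{steepsection}. Steepness says that they are large enough to dominate the errors, which is what we check in \S\ref{regsection}. The model for the conclusion is Kostant's theorem that a principal nilpotent stays regular when one adds any element of the opposite Borel subalgebra (\cite{kostant}). In \S\ref{hodgesection} we recall how Hodge theory constrains complex conjugation, and in \S\ref{final} we deduce the global theorems. Examples are given in \S\ref{examples}.

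\subsection{Notation and conventions}
Throughout, $p$ is odd, and representations and cocycles are continuous. Let $C$ be the completion of $\Qpb$, with valuation normalized by $\val(p)=1$. Let $I\subset\gal{\Q_p}$ be the inertia group; it is also the inertia group of every unramified extension of $\Q_p$. We set $K_0=C^I$, the completed maximal unramified extension. An embedding $\tau\colon k\to\Fpb$ induces an embedding $W\to K_0$, again denoted $\tau$. Brackets $[\,\cdot\,]$ denote Teichm\"uller lifts. We write $\kappa$ for the cyclotomic character, and we put
\[
\langle\kappa\rangle=\kappa/[\bar\kappa],\qquad \ell=\tfrac1p\log\kappa,\qquad \varepsilon=\frac{p}{(p-1)^2}.
\]
Let $\Phi$ be the root system of $G$, let $r=|\Delta|$, and fix Chevalley generators $X_\beta\in\fg$ of the root spaces. A homomorphism to $G(k)$ is absolutely irreducible if its image lies in no proper parabolic subgroup of $G_{\bar k}$. The letter $\mc O$ always denotes the ring of integers of a finite extension of $W[1/p]$, and $e$ denotes its ramification index.

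\section{Sen theory preliminaries}\label{prelim}
Let $V$ be a finite-dimensional $C$-vector space with a continuous semilinear action of $I$. Sen (\cite{sen80}) attaches to $V$ a $C$-linear operator $\Theta$. It is functorial, it is compatible with tensor products, it commutes with $I$, and it is unchanged on passing to an open subgroup. Its kernel is $C\otimes_{K_0}V^I$.

Now let $\rho\colon\gal{K}\to G(\mc O)$ be given, with $K/\Q_p$ unramified, and let $\sigma\colon\mc O\to C$ be a $\Z_p$-algebra embedding. An open subgroup of $I$ acts semilinearly on $\fg_{\mc O}\otimes_{\mc O,\sigma}C$ through $\Ad\rho$. The Sen operator of this action is a derivation, so it equals $\ad\Theta_\sigma$ for a unique $\Theta_\sigma\in\fg_C$. We call the $\Theta_\sigma$ the Sen operators of $\rho$. The kernel of $\ad\Theta_\sigma$ has dimension at least $r$, and $\Theta_\sigma$ is \emph{regular} if equality holds. When $\rho$ is Hodge--Tate, the $\Theta_\sigma$ are, up to sign, the derivatives of its labelled Hodge--Tate cocharacters in the adjoint group.

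The following is Ax's theorem (\cite{ax}). It extends from $\Qpb$ to $C$ by approximating $y$.

\begin{lemma}\label{ax}
Let $H\subset\gal{\Q_p}$ be a closed subgroup, and let $y\in C$ satisfy $\val(gy-y)\ge t$ for all $g\in H$. Then there is $y_0\in\Qpb^H$ with $\val(y-y_0)\ge t-\varepsilon$.
\end{lemma}

By Tate (\cite{tate}), for every open subgroup $I'\subset I$ the group $H^1(I',C)$ is one-dimensional over $C^{I'}$, with basis $\ell$. Thus each cocycle $c\colon I\to C$ is cohomologous to $s(c)\ell$ for a unique $s(c)\in K_0$.

\begin{lemma}\label{sbound}
If $\val(c(g))\ge t$ for all $g\in I$, then $\val(s(c))\ge t-2\varepsilon$.
\end{lemma}
\begin{proof}
Write $c(g)=s\ell(g)+gy-y$. Lemma \ref{ax}, applied to $\ker(\kappa|_I)$, gives $y_0\in K_0(\mu_{p^\infty})$ with $\val(y-y_0)\ge t-\varepsilon$. Choose $\gamma\in I$ with $\kappa(\gamma)=\exp(p)$. Then $\ell(\gamma)=1$, so
\[
\val(s+\gamma y_0-y_0)\ge t-\varepsilon.
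\]
Let $R\colon K_0(\mu_{p^\infty})\to K_0(\mu_p)$ be the normalized trace. It fixes $\mu_p$ and kills all other roots of unity of $p$-power order, so it takes integers to integers. Since it is $K_0(\mu_p)$-linear, it lowers valuations by at most $1/(p-1)\le\varepsilon$. Finally, $R(s+\gamma y_0-y_0)=s$.
\end{proof}

We need these estimates for vector spaces. By a valuation on a $C$-vector space $V$ we mean a function $w=-\log_p\|\cdot\|$, where $\|\cdot\|$ is an ultrametric norm. Non-zero vectors $Y_i$ are \emph{orthogonal} over a subfield of $C$ if $w(\sum y_iY_i)=\min_i(\val(y_i)+w(Y_i))$ for all $y_i$ in that subfield. Because $K_0$ is complete and discretely valued, finite-dimensional valued spaces over $K_0$ have orthogonal bases and satisfy the Hahn--Banach theorem.

\begin{lemma}\label{vector}
Let $V$ be a finite-dimensional valued $C$-vector space with a semilinear action of $I$. Assume that $V$ has a basis of invariant vectors that is orthogonal over $C$.
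\begin{enumerate}
\item If $w(gX-X)\ge t$ for all $g\in I$, then $w(X-Y)\ge t-\varepsilon$ for some $Y\in V^I$.
\item Each cocycle $c\colon I\to V$ is cohomologous to $\ell\cdot s_V(c)$ for a unique $s_V(c)\in V^I$. If $w(c(g))\ge t$ for all $g$, then $w(s_V(c))\ge t-2\varepsilon$.
\item Vectors $Y_1,\dots,Y_d\in V^I$ that are orthogonal over $K_0$ are orthogonal over $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), apply Lemmas \ref{ax} and \ref{sbound} to each coordinate. For (3), Hahn--Banach gives $K_0$-linear forms $\lambda_i$ on $V^I$ that are dual to the $Y_i$ and satisfy $\val(\lambda_i(Y))+w(Y_i)\ge w(Y)$ for all $Y\in V^I$. Their $C$-linear extensions satisfy this inequality on an orthogonal basis of $V$, and hence on all of $V$. Now take $Y=\sum y_iY_i$.
\end{proof}

\section{Local theory}
In this section $K/\Q_p$ is unramified, with residue field of order $q$. Fix $\pi\in\Qpb$ with $\pi^{q-1}=-p$, and define $\omega\colon I\to\mu_{q-1}(K_0)$ by $\omega(g)=g(\pi)/\pi$. We also fix an integer $m$ with $0\le m\le p-3$.

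\subsection{Steep extension classes}\label{steepsection}
Let $\chi\colon\gal{K}\to k^\times$ be a character, and let $\tau\colon k\to\Fpb$ be an embedding. There is a unique integer $n$ with $0\le n<q-1$ and $\tau[\chi]|_I=\omega^{-n}$. Suppose that
\begin{equation}\label{small}
\val(\pi^n)=\frac{n}{q-1}\le\frac{m}{p-1}.
\end{equation}
Choose a finite unramified extension $K'/K$ such that $\chi$ is trivial on $\gal{L}$, where $L=K'(\pi)$. The field $L$ is Galois over $\Q_p$. By local class field theory, a class $\bar b\in H^1(\gal{K},k(\chi))$ restricts to a $\Gal(L/K)$-equivariant homomorphism $L^\times\to k(\chi)$, which we also call $\bar b$. Since $\val(p\pi^{-n})>1/(p-1)$, we may form the additive map
\begin{equation}\label{additive}
\mc O_{K'}/p\to\Fpb,\qquad x\mapsto\tau\bar b\bigl(\exp(p\pi^{-n}x)\bigr).
\end{equation}
It can be written uniquely as $\sum_j c_jx^{p^j}$, with $0\le j<[K':\Q_p]$.

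\begin{defn}\label{steep}
The class $\bar b$ is \emph{$m$-steep at $\tau$} if \eqref{small} holds and $c_0\ne0$.

Given $\br\colon\gal{K}\to B(k)$, write $\br(g)=\bar u(g)\bar t(g)$ with $\bar u(g)\in N(k)$ and $\bar t(g)\in T(k)$. For $\alpha\in\Delta$, put $\chi_\alpha=\alpha\circ\bar t$. The $\alpha$-coordinate of $\bar u$ is a cocycle $\bar b_\alpha$ with values in $k(\chi_\alpha)$. We call $\br$, and its $G(k)$-conjugates, \emph{$m$-steep} if every $\bar b_\alpha$ is $m$-steep at every $\tau$.
\end{defn}

The next lemma explains the definition, and shows that it is independent of $K'$.

\begin{lemma}\label{unit}
Assume \eqref{small}. Every cocycle $\bar b\colon\gal{K}\to k(\chi)$ lifts to a cocycle $b\colon\gal{K}\to W([\chi])$. The function $\pi^{-n}\tau b$ is a cocycle $I\to C$, and $\bar b$ is $m$-steep at $\tau$ if and only if $s(\pi^{-n}\tau b)$ is a unit.
\end{lemma}
\begin{proof}
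For $\chi=\bar\kappa$ one has $n/(q-1)=(p-2)/(p-1)$, so \eqref{small} implies $\chi\ne\bar\kappa$. Thus $H^2(\gal{K},k(\chi))=0$, and $\bar b$ lifts. The second assertion holds because $g(\pi^{-n})=\tau[\chi](g)\pi^{-n}$ for $g\in I$.

Regard $b|_{\gal{L}}$ as a homomorphism on $L^\times$. There are unique $\beta_\sigma\in K_0(\pi)$, indexed by $\sigma\in\Gal(L/\Q_p)$, such that
\[
\tau b(u)=\sum_\sigma\beta_\sigma\,\sigma(\log u)\qquad(u\in\mc O_L^\times).
\]
Let $I_L\subset I$ be the inertia group of $L$, and let $\lambda\colon I_L\to\mc O_L^\times$ be the map inverse to reciprocity. Up to inversion, $\lambda$ is a Lubin--Tate character. By a theorem of Tate (\cite[Chapter III, Appendix]{serre}), $\sigma(\log\lambda)$ is zero in $H^1(I_L,C)$ for every $\sigma\ne1$. Also $\sum_\sigma\sigma(\log\lambda)=\pm\log\kappa$. Hence $\tau b=\pm p\beta_1\ell$ in $H^1(I_L,C)$, and so
\[
s(\pi^{-n}\tau b)=\pm p\pi^{-n}\beta_1.
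\]

For $\sigma\in\Gal(L/K')$, the equivariance of $b$ gives $\beta_1=\tau[\chi](\sigma)\beta_\sigma$. Therefore $\beta_\sigma\sigma(\pi^{-n})=\beta_1\pi^{-n}$. Now write the $\Z_p$-linear map
\[
\mc O_{K'}\to\mc O_{K_0},\qquad x\mapsto\tau b(\exp(p\pi^{-n}x)),
\]
as a linear combination of the automorphisms of $K'$. By what we have just seen, the coefficient of the identity is $(q-1)p\pi^{-n}\beta_1$. As $K'$ is unramified, this coefficient is integral and reduces to $c_0$.
\end{proof}

We check that Definition \ref{steep} agrees with the one in the introduction, and that steepness is the generic behavior.

\begin{lemma}\label{generic}
Assume that \eqref{small} holds for every $\tau$.
\begin{enumerate}
\item If $K=\Q_p$, then $\bar b$ is $m$-steep at a given $\tau$ if and only if the class $\bar b|_I$ is non-zero.
\item For any $K$, the classes that are not $m$-steep at a given $\tau$ form a proper $k$-subspace of $H^1(\gal{K},k(\chi))$.
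\end{enumerate}
\end{lemma}
\begin{proof}
Let $U^i\subset\mc O_L^\times$ be the unit filtration, and put $j=q-1-n$. The inertia subgroup of $\Gal(L/K)$ acts on $U^i/U^{i+1}$ through $\omega^i$. Let $\phi\in\Gal(L/K)$ be the Frobenius that fixes $\pi$.

(1) Here $2\le j\le p-1$, so the $\omega^j$-eigenspace of $U^1$ is $\exp(p\pi^{-n}\mc O_{K'})$. Since $[I:I_L]$ is prime to $p$, the class $\bar b|_I$ is non-zero exactly when the map \eqref{additive} is non-zero. That map is multiplied by $\tau\chi(\phi)$ when $x$ is replaced by $x^p$. Its coefficients are therefore either all zero or all non-zero.

(2) Varying $\tau$ permutes the base $p$ digits of $n$ cyclically, so \eqref{small} shows that each digit is at most $m$. Thus $j$ is prime to $p$ and $0<j\le q-1$. It follows that $U^j/U^{j+1}\cong\mc O_{K'}/p$ injects into $L^\times/(L^\times)^pU^{j+1}$. The map
\[
x\mapsto\sum_{0\le i<[K':K]}\tau\chi(\phi)^{-i}x^{q^i}
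\]
from $U^j/U^{j+1}$ to $\Fpb(\tau\chi)$ is equivariant and has $c_0=1$. We may choose $[L:K]$ prime to $p$. The map then extends equivariantly to $L^\times$, and so comes from $H^1(\gal{K},k(\chi))\otimes_{k,\tau}\Fpb$. Hence $c_0$ is not identically zero.
\end{proof}

\subsection{The Sen operator of an arbitrary lift}\label{regsection}
For $J\subset\Delta$, put $e_J=\sum_{\alpha\in J}X_\alpha$, and let $d_J$ be the dimension of the centralizer of $e_J$ in $\fg_{\Fp}$. If $p>h$, then $p$ is very good for $G$, so centralizers in the adjoint group are smooth (\cite[\S2]{jantzen}). Since $e_\Delta$ is a regular nilpotent element, we then have $d_\Delta=r$. Theorem \ref{localintro} is therefore the case $J=\Delta$ of the following result.

\begin{thm}\label{local}
Let $\br\colon\gal{K}\to B(k)$, $\tau\colon k\to\Fpb$ and $J\subset\Delta$ be such that $\bar b_\alpha$ is $m$-steep at $\tau$ for all $\alpha\in J$. Let $\rho\colon\gal{K}\to G(\mc O)$ be any lift of $\br$, and assume that $p>eh(2m+7)$. Then for every $\sigma\colon\mc O\to C$ extending $\tau$,
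\[
\dim_C\ker(\ad\Theta_\sigma)\le d_J.
\]
\end{thm}
\begin{proof}
We may assume that $G$ is adjoint and, after enlarging $k$, that $\mc O$ has residue field $k$. Let $\varpi$ be a uniformizer of $\mc O$. We regard $W$ as a subring of $K_0$ via $\tau$. Set
\[
\eta=\frac1{2eh},\qquad \delta=\frac m{p-1}.
\]
As $h\ge2$, we have $p>7$, so $6p/(p-1)<7$. The hypothesis $p-1\ge eh(2m+7)$ thus gives
\begin{equation}\label{numerics}
\eta>\delta+3\varepsilon.
\end{equation}
Let $t\colon\gal{K}\to T(W)$ be the Teichm\"uller lift of $\bar t$. For $\beta\in\Phi$, define $n_\beta$ by $\beta\circ t|_I=\omega^{-n_\beta}$ and $0\le n_\beta<q-1$. For $\alpha\in J$, lift $\bar b_\alpha$ to a cocycle $b_\alpha$ as in Lemma \ref{unit}. Then $s_\alpha=s(\pi^{-n_\alpha}b_\alpha)$ is a unit, and $\delta_\alpha=\val(\pi^{n_\alpha})$ lies in $[0,\delta]$.

\smallskip
\emph{Step 1: a valuation.} Let $A=\mc O\otimes_WC$, with the valuation
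\[
\val\Bigl(\sum_{0\le i<e}\varpi^i\otimes y_i\Bigr)=\min_i\bigl(i/e+\val(y_i)\bigr).
\]
Multiplication by $a\in\mc O$ raises this valuation by at least $\val(a)$. Let $x\colon\Z\Phi\to\RR$ be the homomorphism with
\[
x(\alpha)=\eta+\delta-\delta_\alpha\quad(\alpha\in J),\qquad x(\alpha)=2\eta\quad(\alpha\in\Delta\setminus J).
\]
By \eqref{numerics}, $\eta\le x(\alpha)\le2\eta$ for all $\alpha\in\Delta$. Hence $|x(\beta)|\le2(h-1)\eta$ for all $\beta\in\Phi$.

Put $V=\fg\otimes_{\Z_p}A$. For $X\in V$ and $\beta\in\Phi\cup\{0\}$, let $\val_\beta(X)$ be the least valuation of a coordinate of the weight $\beta$ component of $X$, in a $\Z_p$-basis of that weight space. Define
\[
w(X)=\min_\beta\bigl(\val_\beta(X)+x(\beta)\bigr).
\]
We say that an operator $M$ on $V$ \emph{gains} $a$ if $w(MX)\ge w(X)+a$ for all $X$.

The group $I$ acts on $V$ through the factor $C$. We twist this action in two ways:
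\[
g*X=\Ad(\rho(g))\,g(X),\qquad g\circ X=\Ad(t(g))\,g(X).
\]
Let $V^*$ and $V^\circ$ be the two spaces of invariants. The vectors $\varpi^i\pi^{n_\beta}X_\beta$, together with the products of the $\varpi^i$ with a basis of the Cartan subalgebra, form a $\circ$-invariant orthogonal basis of $V$. So the action $\circ$ preserves $w$, and Lemma \ref{vector} applies to it.

For the action $*$, the space $V$ is the direct sum of the $e$ spaces $\fg_{\mc O}\otimes_{\mc O,\sigma}C$ with $\sigma$ extending $\tau$. The group $I$ permutes these summands transitively, because $\mc O\otimes_WK_0$ is a field. By Sen's theorem, $\dim_{K_0}V^*=e\dim_C\ker(\ad\Theta_\sigma)$. We must therefore show that
\begin{equation}\label{goal}
\dim_{K_0}V^*\le e\,d_J.
\end{equation}

\smallskip
\emph{Step 2: expansion of $\rho$.} For $g\in I$, lift $\bar u(g)$ to an element $u(g)\in N(W)$ whose $\alpha$-coordinate is $b_\alpha(g)$ for each $\alpha\in J$. Then $\rho(g)=z(g)u(g)t(g)$ with $z(g)\equiv1\pmod\varpi$. The operator
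\[
P(g)=\sum_{\alpha\in J}b_\alpha(g)\ad X_\alpha
\]
gains $\eta$. The operator $\Ad u(g)-1-P(g)$ has integral matrix entries. Each non-zero entry shifts the weight either by a simple root outside $J$ or by a sum of at least two simple roots. So this operator gains $2\eta$.

By the decomposition of the big cell, $z(g)$ is a product of root elements $u_\beta(a)$ with $a\in\varpi\mc O$ and an element of $T(\mc O)$ that is trivial modulo $\varpi$. The operator $\Ad u_\beta(a)-1$ is a sum over $j\ge1$ of $a^j$ times an integral operator of weight $j\beta$. It gains $2\eta$, since
\[
\val(a)+x(\beta)\ge 1/e-2(h-1)\eta=2\eta.
\]
The torus element differs from the identity by an operator that gains $1/e\ge2\eta$. Multiplying these factors, we obtain
\begin{equation}\label{expansion}
g*X=\bigl(1+P(g)+E(g)\bigr)(g\circ X),
\end{equation}
where $E(g)$ gains $2\eta$.

\smallskip
\emph{Step 3: invariant vectors nearly commute with a nilpotent element.} Put
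\[
\mf e=\sum_{\alpha\in J}s_\alpha\pi^{n_\alpha}X_\alpha .
\]
Since $\delta_\alpha+x(\alpha)=\eta+\delta$ for $\alpha\in J$, the operator $\ad\mf e$ gains $\eta+\delta$.

Let $X\in V^*$ be non-zero. By \eqref{expansion}, $w(g\circ X-X)\ge w(X)+\eta$ for all $g\in I$. Lemma \ref{vector}(1) gives $Y\in V^\circ$ with
\begin{equation}\label{XY}
w(X-Y)\ge w(X)+\eta-\varepsilon>w(X).
\end{equation}
Consider the function $c(g)=P(g)Y+(g\circ X-X)$. We have
\[
P(g)Y=\sum_{\alpha\in J}\bigl(\pi^{-n_\alpha}b_\alpha(g)\bigr)\,[\pi^{n_\alpha}X_\alpha,Y],
\]
and each bracket lies in $V^\circ$. Hence $c$ is a cocycle for the action $\circ$, and $s_V(c)=[\mf e,Y]$. On the other hand, \eqref{expansion} and the equation $g*X=X$ give
\[
c(g)=-P(g)\bigl(g\circ(X-Y)\bigr)-E(g)(g\circ X).
\]
Therefore $w(c(g))\ge w(X)+2\eta-\varepsilon$. By Lemma \ref{vector}(2) and \eqref{numerics},
\[
w([\mf e,Y])\ge w(X)+2\eta-3\varepsilon>w(X)+\eta+\delta.
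\]
Together with \eqref{XY}, this yields
\begin{equation}\label{almost}
w([\mf e,X])>w(X)+\eta+\delta.
\end{equation}

Now choose a basis $X_1,\dots,X_d$ of $V^*$ that is orthogonal over $K_0$, and choose $Y_i\in V^\circ$ as in \eqref{XY}. Orthogonality is preserved when each vector is changed by one of strictly larger valuation. So the $Y_i$ are orthogonal over $K_0$. By Lemma \ref{vector}(3) they are orthogonal over $C$, and hence so are the $X_i$. It follows that \eqref{almost} holds for every non-zero vector in the $d$-dimensional space $U=\sum_i CX_i$.

\smallskip
\emph{Step 4: counting dimensions.} Let $y\in T(C)$ satisfy $\alpha(y)=s_\alpha\pi^{n_\alpha}$ for $\alpha\in J$ and $\alpha(y)=1$ for $\alpha\in\Delta\setminus J$. Then $\mf e=\Ad(y)e_J$, and
\[
w(\Ad(y)X)=\min_\beta\bigl(\val_\beta(X)+x'(\beta)\bigr),\qquad\text{where } x'(\beta)=x(\beta)+\val(\beta(y)).
\]
Grade the $\Z_p$-module $\fg$ by the values of $x'$. Since the $s_\alpha$ are units, $\ad e_J$ is homogeneous of degree exactly $\eta+\delta$. In each degree, lift a complement to the kernel of $\ad e_J$ on $\fg_{\Fp}$. This gives a graded direct summand $\fg'\subset\fg$ of corank $d_J$ on which $\ad e_J$ is injective modulo $p$. Thus $\ad e_J$ maps each graded piece of $\fg'$ isomorphically onto a direct summand of a graded piece of $\fg$. Consequently
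\[
w([\mf e,X])=w(X)+\eta+\delta\qquad\text{for all } X\in V':=\Ad(y)(\fg'\otimes A).
\]
Comparing this with \eqref{almost}, we find $U\cap V'=0$. Since $V'$ has codimension $e\,d_J$ in $V$, we obtain \eqref{goal}.
\end{proof}

\subsection{A representation with no regular lift}
The same approximation can force the opposite behavior. Let $a\in W^\times$ be a non-square, and put
\[
\mathbf i=\begin{pmatrix}0&a\\1&0\end{pmatrix},\qquad \mathbf j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
These matrices anticommute, and $\mathbf i^2=a$, $\mathbf j^2=1$. Let $\rho_a\colon\gal{\Q_p}\to\mr{PGL}_2(W)$ be the homomorphism that factors through $\Gal(\Q_p(\sqrt p)/\Q_p)$ and sends its generator to $\mathbf i$. Let $\br_a$ be the reduction of $\rho_a$.

\begin{prop}\label{anisotropic}
Every Hodge--Tate lift $\rho\colon\gal{\Q_p}\to\mr{PGL}_2(W)$ of $\br_a$ has finite image on $I$.
\end{prop}
\begin{proof}
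Fix any embedding of $M=W[1/p]$ into $C$. Let $V=\mf{sl}_2(C)$, with $w$ the least valuation of a matrix entry. As above, $\gal{M}$ acts semilinearly on $V$ by $*$ through $\rho$, and by $\circ$ through $\rho_a$. By \cite{sen73}, it suffices to show that the Hodge--Tate weights of $*$ are all zero.

Suppose instead that $X\ne0$ satisfies $g*X=\kappa(g)^nX$ with $n\ne0$. The scalar $X^2$ transforms by $\kappa^{2n}$, so it vanishes by \cite{tate}. After multiplying $X$ by a power of $(-p)^{1/(p-1)}$, we have $g*X=\langle\kappa\rangle(g)^nX$. Hence $w(g\circ X-X)\ge w(X)+1$.

The vectors $\mathbf i$, $\sqrt p\,\mathbf j$, $\sqrt p\,\mathbf{ij}$ form a $\circ$-invariant orthogonal basis of $V$. Since $\varepsilon<1$, Lemma \ref{ax} gives $y_1,y_2,y_3\in M$ such that
\[
Y=y_1\mathbf i+\sqrt p\,(y_2\mathbf j+y_3\mathbf{ij})
\]
satisfies $w(X-Y)>w(X)$. As $X^2=0$, we get $\val(Y^2)>2w(Y)$. But $Y^2=ay_1^2+p(y_2^2-ay_3^2)$. Since $a$ is a non-square modulo $p$ and $M$ is unramified, this has valuation exactly $2w(Y)$, a contradiction.
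\end{proof}

\section{Complex conjugation on motivic lifts}\label{hodgesection}
Let $\mr{Mot}_F$ be Andr\'e's category of pure motives over the number field $F$ (\cite{andre}), with coefficients extended to $\Qpb$. Its morphisms are built from algebraic cycles and inverses of Lefschetz isomorphisms. They are therefore compatible with the complex and $p$-adic comparison isomorphisms.

\begin{defn}\label{motivic}
A homomorphism $\rho\colon\gal{F}\to G(\mc O)$ is \emph{motivic} if the Lie algebra $\fg_{\Qpb}$, with the action $\Ad\rho$, is the $p$-adic realization of a Lie algebra object of $\mr{Mot}_F$. This does not depend on the choice of $\Z_p$-algebra embedding $\mc O\to\Qpb$.
\end{defn}

For example, a $\mr{GL}_n$-valued $\rho$ is motivic if it is the realization of a motive. The Fontaine--Mazur and Tate conjectures (the latter including semisimplicity) imply that $p$-adic realization is an equivalence between $\mr{Mot}_F$ and the category of semisimple geometric representations. If $\br$ is absolutely irreducible, then no lift $\rho$ lies in a proper parabolic subgroup over $\Qpb$, because flag varieties are proper. Hence $\Ad\rho$ is semisimple. Under the two conjectures, every geometric lift of such a $\br$ is therefore motivic.

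The next statement is standard Hodge theory; compare \cite{gross}. We include the proof because we need information at one $p$-adic embedding to control every real place. Let $d_G$ be the dimension of the subspace of $\Q\Phi$ fixed by the longest Weyl group element $w_0$. Thus $d_G=0$ exactly when $-1$ is in the Weyl group.

\begin{prop}\label{hodge}
Let $\rho\colon\gal{F}\to G(\mc O)$ be a motivic lift of an absolutely irreducible $\br$. Let $\Theta_\sigma$ be one of the Sen operators of $\rho|_{\gal{F_v}}$, for some place $v\mid p$ unramified over $\Q$, and put $d=\dim\ker(\ad\Theta_\sigma)$. Let $c$ be a complex conjugation at any real place of $F$, and let $\fg_k^\pm$ be the eigenspaces of $\Ad\br(c)$. Then
\[
|\dim\fg_k^+-\dim\fg_k^-|\le d.
\]
If $d=r$, then $\dim\fg_k^+=|\Phi^+|+d_G$.
\end{prop}
\begin{proof}
Embed $\mc O$ in $\Qpb$ by $\sigma$, and let $\mc M$ be the motive realizing $\Ad\rho$. Choose a field isomorphism $\iota\colon\Qpb\to\CC$ that carries the embedding $F\subset F_v\subset\Qpb$ to the given real embedding. Through $\iota$, the Betti realization of $\mc M$ at that embedding is the Lie algebra $\fg_\CC$. It has a Hodge decomposition $\bigoplus\fg^{a,b}$ that is compatible with the bracket, and $\Ad\rho(c)$ interchanges $\fg^{a,b}$ and $\fg^{b,a}$.

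The grading by the weight $a+b$ is Galois-stable. If it were non-trivial, its non-negative part would be a proper parabolic subalgebra stable under $\rho$, contrary to irreducibility. So $\fg_\CC=\bigoplus_a\fg^{a,-a}$.

By the $p$-adic comparison theorem, $d$ is the dimension of $\mr{gr}^0$ of the de Rham realization of $\mc M$ at the embedding $F\subset\Qpb$. By the choice of $\iota$ and the complex comparison theorem, this equals $\dim\fg^{0,0}$. Only $\fg^{0,0}$ contributes to the trace of $\Ad\rho(c)$. Since $p$ is odd, the eigenspaces of $\Ad\rho(c)$ and of $\Ad\br(c)$ have the same dimensions. This proves the inequality.

If $d=r$, then $\fg^{0,0}$ is a Cartan subalgebra. The element $\rho(c)$ normalizes it and interchanges the positive and negative roots defined by the grading, so it acts on $\fg^{0,0}$ as $w_0$. The fixed space of $\Ad\rho(c)$ therefore has dimension $|\Phi^+|+d_G$.
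\end{proof}

\section{Completion of the argument}\label{final}
We begin with the necessary condition, which holds for every $G$ and every number field.

\begin{thm}\label{necessary}
Let $\br\colon\gal{F}\to G(k)$ be absolutely irreducible. Let $v\mid p$ be a place unramified over $\Q$ with $\br(\gal{F_v})\subset B(k)$. Let $\tau$ and $J\subset\Delta$ be such that the class $\bar b_\alpha$ of $\br|_{\gal{F_v}}$ is $m$-steep at $\tau$ for all $\alpha\in J$. Suppose that $\br$ has a motivic lift to $G(\mc O)$, where $p>eh(2m+7)$. Then at every real place of $F$,
\[
|\dim\fg_k^+-\dim\fg_k^-|\le d_J.
\]
If $J=\Delta$, then $\dim\fg_k^+=|\Phi^+|+d_G$.
\end{thm}
\begin{proof}
Combine Theorem \ref{local} with Proposition \ref{hodge}.
\end{proof}

For $\mr{GL}_n$ we have $d_G=\lfloor(n-1)/2\rfloor$. The last equation then says that the two eigenspaces of $\br(c)$ on $k^n$ differ in dimension by at most one.

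For the existence of lifts we use \cite[Theorem A]{fkp21}, together with the remark on coefficient rings that follows it, in the following form. Let $G$ be semisimple, let $p\gg_G0$, and let $F$ be totally real with $[F(\zeta_p):F]=p-1$. Let $\br$ be odd, with $\br|_{\gal{F(\zeta_p)}}$ absolutely irreducible. At each finite place $v$ that divides $p$ or at which $\br$ ramifies, suppose we are given a lift $\rho_v\colon\gal{F_v}\to G(W)$ that is a formally smooth point of the generic fiber of the local lifting ring. For $v\mid p$, the lift $\rho_v$ is required to be de Rham with regular weights, and the ring in question is the potentially semistable one of the same Hodge and inertial type. Then $\br$ has a geometric lift to $G(W)$ whose restriction at each such $v$ lies on the irreducible component containing $\rho_v$.

\begin{lemma}\label{locallifts}
Let $G$ be semisimple and $p\gg_G0$. Such lifts $\rho_v$ exist for all $v\nmid p$. They exist for $v\mid p$ if $F_v/\Q_p$ is unramified and $\br|_{\gal{F_v}}$ is $m$-steep with $p>h(2m+7)$. In the latter case $\rho_v$ can be chosen Borel-valued, and so that its component consists of potentially crystalline representations.
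\end{lemma}
\begin{proof}
For $v\nmid p$, the lifting ring has an irreducible component that is formally smooth over $W$, by \cite[Theorem 1.1]{bct}. The $W$-points are Zariski dense in this component. The formally smooth locus is open and dense in the generic fiber of the lifting ring (\cite[\S3.3]{bg}), so it contains one of these points.

Let $v\mid p$, and conjugate $\br|_{\gal{F_v}}$ into $B(k)$. A positive root $\beta$ is a sum of at most $h-1$ simple roots. So $\tau[\beta\circ\bar t]|_I=\omega^{-n}$ with
\[
0\le \frac n{q-1}\le\frac{(h-1)m}{p-1}<\frac{p-2}{p-1}.
\]
Thus $\beta\circ\bar t\ne\bar\kappa$, and local duality gives $H^2(\gal{F_v},\mr{Lie}(N)_k)=0$. Hence there is a lift $\rho_v$ to $B(W)$ whose projection to $T(W)$ is $[\bar t]\cdot\mu(\langle\kappa\rangle)$, where $\mu$ is the sum of the positive coroots. Over a finite extension of $F_v$ this lift is ordinary, and hence semistable (\cite{pr}). Its Hodge--Tate cocharacters are regular.

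Since $\langle\beta,\mu\rangle$ is even for every root $\beta$, the Frobenius eigenvalues on the Weil--Deligne representation of $\Ad\rho_v$ are roots of unity times even powers of $q$. In particular, $q^{\pm1}$ is not an eigenvalue. By the criterion of \cite[\S3.3]{bg}, $\rho_v$ is a formally smooth point. The condition on eigenvalues holds on a dense open subset of the component of $\rho_v$, and it forces the monodromy operator to vanish there. The monodromy operator therefore vanishes on the whole component.
\end{proof}

We can now prove the main global theorem. By the discussion after Definition \ref{motivic}, it contains Theorem \ref{mainthmintro}.

\begin{thm}\label{mainthm}
Let $G$, $F$ and $\br$ satisfy the hypotheses of Theorem \ref{mainthmintro}. Let $\mc O$ satisfy $p>eh(2m+7)$.
\begin{enumerate}
\item If $\br$ is odd, then it has a geometric lift to $G(W)$.
\item If $\br$ has a motivic lift to $G(\mc O)$, then it is odd.
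\end{enumerate}
Suppose further that $G=\mr{SO}_{2n+1}$, and that $\br|_{\gal{F(\zeta_p)}}$ is absolutely irreducible on $k^{2n+1}$. Regard lifts as $(2n+1)$-dimensional representations.
\begin{enumerate}
\setcounter{enumi}{2}
\item $\br$ is odd if and only if it has a finitely ramified lift to $G(\mc O)$ that is potentially diagonalizable at all $v\mid p$.
\item If some lift of $\br$ to $G(\mc O)$ belongs to a pure weakly compatible system of orthogonal representations, then $\br$ is odd.
\end{enumerate}
No hypothesis on Hodge--Tate weights is made in \textup{(2)--(4)}.
\end{thm}
\begin{proof}
Part (1) follows from Lemma \ref{locallifts} and the theorem quoted before it. Part (2) is Theorem \ref{necessary}, since $d_G=0$.

Now let $G=\mr{SO}_{2n+1}$. The local lifts of Lemma \ref{locallifts} above $p$ are potentially crystalline and upper triangular, so they are potentially diagonalizable by \cite[Lemma 1.4.3]{blggt}. The same then holds at every point of their components, because each component maps into a single component of a potentially crystalline lifting ring for $\mr{GL}_{2n+1}$. So the lift constructed in (1) gives the ``only if'' direction of (3).

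Conversely, let $\rho$ be a lift as in (3) or (4). It is de Rham above $p$. At any embedding its Hodge--Tate weights have the form $0,\pm a_1,\dots,\pm a_n$. By Theorem \ref{localintro}, none of the numbers $a_i$ or $a_i\pm a_j$ ($i\ne j$) vanishes. The $2n+1$ weights are therefore distinct.

We claim that, over some totally real extension $F'/F$, the representation $\rho$ is attached to a regular algebraic cuspidal automorphic representation of $\mr{GL}_{2n+1}$. In case (3) this is \cite[Theorem C]{blggt}. That theorem applies, for $p\ge2(2n+2)$, to finitely ramified orthogonal representations that are potentially diagonalizable with distinct weights and residually irreducible over $F(\zeta_p)$. In case (4) we use \cite[Theorem 2.1]{pt}: a pure, regular, weakly compatible system of orthogonal representations of $\gal{F}$ is a direct sum of systems that become cuspidal automorphic over a totally real extension. There is only one summand, since $\rho$ is irreducible.

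By \cite[Theorem 1.1]{cl}, complex conjugations have trace $\pm1$ in the Galois representations attached to such automorphic representations. Every real place of $F$ lies below a real place of $F'$. So for every $c$, the eigenspaces of $\br(c)$ have dimensions $n$ and $n+1$, in some order. Hence
\[
\dim\fg_k^+=\binom n2+\binom{n+1}2=n^2=|\Phi^+|,
\]
and $\br$ is odd.
\end{proof}

Finally, we globalize Proposition \ref{anisotropic}.

\begin{thm}\label{pgl2}
Let $p\ge7$ split completely in the totally real field $F$. Let $\br\colon\gal{F}\to\mr{PGL}_2(k)$ be odd, with image containing $\mr{PSL}_2(k)$. Suppose that $\br|_{\gal{F_v}}$ is conjugate to $\br_a$ for all $v\mid p$. Then $\br$ has no geometric lift to $\mr{PGL}_2(W)$.
\end{thm}
\begin{proof}
Suppose that $\rho$ is such a lift. By Proposition \ref{anisotropic}, it has finite image on the inertia groups above $p$. By Tate's theorem that $H^2(\gal{F},\Q/\Z)=0$, it lifts to a finitely ramified $\tilde\rho\colon\gal{F}\to\mr{GL}_2(\Qpb)$ whose determinant has finite order (see \cite[\S5]{conrad}). Then $\tilde\rho$ is totally odd, it has finite image on inertia above $p$, and its reduction is absolutely irreducible over $F(\zeta_p)$.

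For $p\ge7$, Pilloni and Stroh (\cite{ps}) have proved the Fontaine--Mazur conjecture for representations with these properties: $\tilde\rho$ has finite image. So a finite subgroup of $\mr{PGL}_2(\Qpb)$ has $\mr{PSL}_2(k)$ as a subquotient. This is impossible, since every such subgroup is solvable or isomorphic to $A_5$.
\end{proof}

\section{Examples}\label{examples}
We produce global representations by means of \cite[Proposition 3.2]{calegari}, which rests on Moret-Bailly's theorem. Suppose we are given a finite group $H$, a homomorphism $\gal{\Q_p}\to H$, and an element $c\in H$ with $c^2=1$. Then there are a totally real field $F$, in which $p$ splits completely, and a homomorphism $\gal{F}\to H$ with the following properties. It is surjective on $\gal{F(\zeta_p)}$; its restriction at each $v\mid p$ is conjugate to the given homomorphism; and it sends each complex conjugation to a conjugate of $c$.

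\subsection{Representations with full image}
\begin{eg}
Let $p>h(2m+7)$. Choose $\bar t\colon\gal{\Q_p}\to T(k)$ so that $\alpha\circ\bar t|_I=\bar\kappa^{-n_\alpha}$ with $0\le n_\alpha\le m$ for all $\alpha\in\Delta$. By the local Euler characteristic formula, each $H^1(\gal{\Q_p},k(\chi_\alpha))$ contains a ramified class. Any choice of such classes comes from a homomorphism to $B(k)$, since the obstruction groups vanish as in the proof of Lemma \ref{locallifts}. This homomorphism is $m$-steep by Lemma \ref{generic}.

Taking $H=G(k)$, we obtain surjective representations that are $m$-steep above $p$ and have any prescribed complex conjugation. For $G=\mr{SO}_{2n+1}$, the $(-1)$-eigenspace of $c$ can have any of the dimensions $0,2,\dots,2n$. For $p\gg_n0$, one of these $n+1$ choices is odd and gives a geometric lift to $G(W)$. For each of the other $n$ choices, no lift to $G(W)$ is motivic, and no finitely ramified lift is potentially diagonalizable above $p$.

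For $G=E_8$ there are two geometric classes of involutions, with centralizers of types $D_8$ and $E_7A_1$. The first is odd. For the second, $\br$ has no motivic lift to $G(W)$.
\end{eg}

\begin{eg}\label{oddeg}
Take $H=\mr{PGL}_2(k)$, the local homomorphism $\br_a$, and any involution $c\ne1$. The resulting $\br$ is odd and satisfies the hypotheses of Theorem \ref{pgl2} when $p\ge7$. This proves Theorem \ref{oddintro}.
\end{eg}

\subsection{An open case: highly ramified coefficients}\label{open}
Some bound on $e$ is needed in Theorem \ref{localintro}, and for fixed $G$ and $m$ ours has the right order of magnitude in $p$.

\begin{eg}
Let $2\le n\le p$ and $\mc O=\Z_p[\zeta_p]$, so that $e=p-1$. Consider the $n\times n$ matrix with diagonal entries $1,\zeta_p,\dots,\zeta_p^{n-1}$, with entries $1$ just above the diagonal, and with zeros elsewhere. Its eigenvalues are distinct $p$-th roots of unity, so it has order $p$. Composing $\ell\bmod p\colon\gal{\Q_p}\to\Z/p$ with the resulting representation of $\Z/p$ gives $\rho\colon\gal{\Q_p}\to\mr{GL}_n(\mc O)$. The reduction of $\rho$ is $0$-steep. But $\rho$ has finite image, so its Sen operators vanish.
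\end{eg}

This example uses $n_\alpha=0$. When $1\le n_\alpha\le m$ for all $\alpha$ and $G$ has a simple factor of rank at least two, we do not know whether the de Rham lifts of a steep representation have regular weights over \emph{every} coefficient ring. If they do, then the proofs in \S\ref{final} give parts (2)--(4) of Theorem \ref{mainthm} for these representations with no restriction on $e$.

\end{document}
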